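\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\F{\mathcal{F}}
\renewcommand\S{\mathcal{S}}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\ev[2]{\langle #1,#2\rangle}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Explicit representations for $\D_E$ and $\D'_E$]{Explicit sequence space representations for $\D_E$ and $\D'_E$ via Poisson summation}
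\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Debrouwere and Neyt that $\D_E\cong E_d\widehat\otimes s$ and $\D'_E\cong E_d\widehat\otimes s'$ whenever $E$ is a translation-modulation invariant Banach space of distributions or the dual of such a space. The proof rests on the Poisson summation formula and on a family of band-limited windows obtained by multiplying two unitary matrices. It needs neither Gabor frames nor the Pe\l czy\'nski decomposition method, and it produces one explicit mapping that realizes both isomorphisms for all $E$.
\end{abstract}

\maketitle

\section{Introduction}

Most spaces of Schwartz's theory of distributions \cite{Schwartz} are isomorphic to sequence spaces. For instance, Valdivia \cite{Valdivia} and Vogt \cite{Vogt} found that $\D_{L^p}\cong\ell^p\widehat\otimes s$, where $s$ is the space of rapidly decreasing sequences. Explicit isomorphisms were constructed later by Ortner and Wagner \cite{OW} and, by means of Wilson bases, by Bargetz, Debrouwere, and Nigsch \cite{BDN}.

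Debrouwere and Neyt \cite[Theorem 4.1]{DN} extended these representations from $L^p$ to every translation-modulation invariant Banach space of distributions (TMIB) and every dual of such a space (DTMIB). They showed that
\begin{equation}\label{intro-iso}
\D_E\cong E_d\widehat\otimes s\qquad\text{and}\qquad\D'_E\cong E_d\widehat\otimes s',
\end{equation}
where $E_d$ is the discrete space associated to $E$. Since $E$ need not be solid, pointwise estimates are of no use in this setting. Their proof builds on the theory of the spaces $E_d$ from \cite{DP} and on three theorems about Gabor frames: the frame property of the Gaussian, Janssen's theorem on the canonical dual window, and the Wexler--Raz relations. For $\D'_E$ it also uses the factorization $\S=\S*\S$ and the $(LB)$-structure of $E\widehat\otimes s'$. In this way each side of \eqref{intro-iso} is embedded as a complemented subspace in the other, and the Pe\l czy\'nski decomposition method then shows that an isomorphism exists.

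The aim of this article is to prove \eqref{intro-iso}, in full generality, with none of these tools (Theorem \ref{main}). Our argument has two ingredients.

\noindent $(i)$ By Poisson summation, the operator that samples $f*\varphi$ on $\Z^n$ and then interpolates with a window $\psi$ equals
\[
\sum_{j\in\Z^n}M_j(f*\varphi*M_{-j}\psi),
\]
where $M_j$ denotes modulation. This series involves only operations under which $E$ is invariant, and it converges absolutely. It gives all the estimates we need about $E_d$ (Proposition \ref{sampling}).

\noindent $(ii)$ The shift on $\ell^2(\Z)$ is the product of the reflections $j\mapsto-j$ and $j\mapsto1-j$, and is therefore joined to the identity by an explicit path of unitary matrices. The rows of these matrices are the Fourier transforms of windows $\psi_m$ that live at frequencies $|\xi|\approx|m|$ and whose integer translates form an orthonormal basis (Lemma \ref{windows}).

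The coefficient mapping of this basis is the desired isomorphism. Each of the four continuity statements that have to be checked follows from $(i)$ and the location of $\supp\widehat{\psi}_m$.

Let us indicate what is borrowed. The closest earlier work, besides \cite{DN}, is \cite{BDN}, where an orthonormal basis replaces the decomposition method for the classical spaces on $\R$; see \cite{DN2} for the same strategy in Beurling--Bj\"orck spaces. Our basis is a variant of the Wilson bases \cite{DJJ}, the local trigonometric bases \cite{CM}, and Wickerhauser's smooth localized exponentials \cite{W} (see also \cite{MC}), and we claim no novelty for the existence of such bases. Describing a system of translates through a matrix function on the Fourier side is standard \cite{RS}. So are the factorization of the shift \cite{HK} and, in the construction of Wannier functions, gluing by successive unitary rotations \cite{CHN}. The formula in $(i)$ is akin to the Walnut and Janssen representations \cite[Chapters 6 and 7]{G}, and Poisson summation is also used in \cite{DP}. Our contribution is to combine these ideas into a short proof of \eqref{intro-iso}; no result of the papers just mentioned is used in it. We do not reprove the Gabor frame characterizations that are obtained in \cite{DN} along the way.

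The paper is arranged as follows. Section \ref{sect-prelim} contains notation and the Poisson formula. In Section \ref{sect-TMIB} we define the spaces in \eqref{intro-iso} and prove the sampling estimates. The main result is stated in Section \ref{sect-stat} and proved in Section \ref{sect-proof}.

\section{Preliminaries}\label{sect-prelim}

We abbreviate $\S=\S(\R^n)$ and $\S'=\S'(\R^n)$, and put $\jb{x}=(1+|x|^2)^{1/2}$. Further, $T_xf=f(\,\cdot-x)$, $M_\xi f=e^{2\pi i\xi\cdot(\,\cdot\,)}f$, $\check f=f(-\,\cdot\,)$, and $f^*=\overline{\check f}$. The Fourier transform is $\F\varphi(\xi)=\widehat\varphi(\xi)=\int\varphi(x)e^{-2\pi ix\cdot\xi}dx$, so that $\F(\varphi^*)=\overline{\widehat\varphi}$. It is convenient to describe the topology of $\S$ on the Fourier side, by the norms
\[
p_L(\varphi)=\max_{|\alpha|\le L}\sup_{\xi\in\R^n}\jb{\xi}^L|\widehat\varphi^{(\alpha)}(\xi)|,\qquad L\in\N.
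\]
Note that $p_L(\check\varphi)=p_L(\varphi^*)=p_L(\varphi)$. The indices $j,k,l,m$ run through $\Z^n$, and the value of a constant $C$ may change from line to line.

Let $X$ be a Banach space. For $x\in X^{\Z^n}$ and $b\in\C^{\Z^n}$ we set $\|x\|_b=\sup_m|b_m|\|x_m\|_X$. We define $s(X)$ as the space of all $x$ for which the seminorms $\|x\|_b$, $b=(\jb{m}^r)_m$, $r\in\N$, are finite, and write $s=s(\C)$. The space $s'(X)$ is defined likewise, with $b$ ranging over $s$. It consists of the sequences of polynomial growth. In both spaces the admissible weights are stable under multiplication by $\jb{m}^{n+1}$. Hence $\sum_m|b_m|\|x_m\|_X$ is a continuous seminorm for each such weight, and the finitely supported sequences are dense. As each bounded subset of $s$ is dominated by a single element of $s$, the space $s'=s'(\C)$ is the strong dual of $s$. Finally, $s(X)$ and $s'(X)$ are complete, and $\|\cdot\|_b$ restricts on $X\otimes s$, respectively $X\otimes s'$, to the injective tensor product of $\|\cdot\|_X$ with the scalar seminorm $\|\cdot\|_b$. This gives the usual identifications
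\begin{equation}\label{tensor}
s(X)=X\widehat\otimes s\qquad\text{and}\qquad s'(X)=X\widehat\otimes s',
\end{equation}
in which the $\varepsilon$- and $\pi$-topologies agree because $s$ and $s'$ are nuclear.

For $\varphi,\psi\in\S$ we consider the operators
\[
R_\varphi:\S'\to s',\ f\mapsto((f*\varphi)(k))_k,\qquad S_\psi:s'\to\S',\ c\mapsto\sum_kc_kT_k\psi.
\]
Clearly,
\begin{equation}\label{RS}
(S_\psi c)*\varphi=S_{\psi*\varphi}c\qquad\text{and}\qquad(R_\varphi S_\psi c)_k=\sum_jc_j(\psi*\varphi)(k-j).
\end{equation}
To compute the composition in the other order, let $f\in\S'$. Multiply the Poisson summation formula $\sum_kT_k\delta=\sum_je^{2\pi ij\cdot x}$ by the slowly increasing smooth function $f*\varphi$ and convolve with $\psi$. Both operations are continuous on $\S'$, whence
\begin{equation}\label{poisson}
S_\psi R_\varphi f=\sum_j(M_j(f*\varphi))*\psi=\sum_jM_j(f*\varphi*M_{-j}\psi)\qquad\text{in }\S'.
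\end{equation}

\section{Translation-modulation invariant Banach spaces and their duals}\label{sect-TMIB}

\subsection{Definition and basic properties}
The following class of spaces was introduced in \cite{DPPV}.

\begin{definition}
A Banach space $E$ is a \emph{TMIB} if $\S\hookrightarrow E\hookrightarrow\S'$ continuously and densely, and the operators $T_x$ and $M_\xi$ act on $E$ with
\begin{equation}\label{growth}
\|T_x\|_{\mathcal L(E)}\le C\jb{x}^\tau,\qquad\|M_\xi\|_{\mathcal L(E)}\le C\jb{\xi}^\tau,\qquad x,\xi\in\R^n,
\end{equation}
for some $C>0$ and $\tau\in\N$. A \emph{DTMIB} is the strong dual of a TMIB.
\end{definition}

By transposition, a DTMIB is continuously included in $\S'$ and satisfies \eqref{growth}. From now on $E$ denotes a TMIB or DTMIB. We recall a standard estimate (cf.\ \cite[Section 3]{DPPV}) together with its proof.

\begin{lemma}\label{conv}
There are $N_0\in\N$ and $C>0$ such that $e*\varphi\in E$ and $\|e*\varphi\|_E\le Cp_{N_0}(\varphi)\|e\|_E$ for all $e\in E$ and $\varphi\in\S$.
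\end{lemma}

\begin{proof}
If $E$ is a TMIB, then $x\mapsto T_xe$ is continuous, by \eqref{growth} and the density of $\S$. Thus $e*\varphi=\int\varphi(x)T_xe\,dx$ is a Bochner integral in $E$. Its norm is at most $C\|e\|_E\int\jb{x}^\tau|\varphi(x)|dx$, and the last integral is a continuous seminorm on $\S$. If $E=E_0'$ with $E_0$ a TMIB, apply this to $E_0$ and use that $\ev{e*\varphi}{\eta}=\ev{e}{\eta*\check\varphi}$ for $\eta$ in the dense subspace $\S$ of $E_0$.
\end{proof}

\subsection{The test function and distribution spaces}
Following \cite{DPV,DN}, we put
\[
\D_E=\{f\in\S'\mid f^{(\alpha)}\in E,\ \forall\alpha\in\N^n\},\qquad
\D'_E=\{f\in\S'\mid f*\varphi\in E,\ \forall\varphi\in\S\}.
\]
Their topologies are given, respectively, by the seminorms
\[
\|f\|_{E,L}=\max_{|\alpha|\le L}\|f^{(\alpha)}\|_E,\qquad\|f\|_{E,B}=\sup_{\varphi\in B}\|f*\varphi\|_E,
\]
where $L\in\N$ and $B\subset\S$ is bounded. The latter seminorms are finite, since $\S\to E$, $\varphi\mapsto f*\varphi$, has a closed graph; they define the topology induced by $\mathcal L_b(\S,E)$. By Lemma \ref{conv}, $\D_E\subseteq E\subseteq\D'_E$.

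\subsection{The discrete space}
Fix a non-zero $\chi\in\D(\R^n)$ whose integer translates have pairwise disjoint supports. The sum $S_\chi c$ is then locally finite for every $c\in\C^{\Z^n}$.

\begin{definition}[{\cite[Definition 5.1]{DP}}]
The \emph{discrete space associated to $E$} is $E_d=\{c\in\C^{\Z^n}\mid S_\chi c\in E\}$, with norm $\|c\|_{E_d}=\|S_\chi c\|_E$.
\end{definition}

The function $\theta=\chi^*/\|\chi\|_{L^2}^2$ satisfies $(\chi*\theta)(k)=\delta_{k,0}$, so that
\begin{equation}\label{retract}
R_\theta S_\chi c=c,\qquad c\in E_d.
\end{equation}
In particular, $E_d\subseteq s'$. Moreover, $E_d$ is a Banach space, as $S_\chi$ maps it isometrically onto the closed subspace $\{e\in E\mid e=S_\chi R_\theta e\}$ of $E$.

Parts $(i)$ and $(ii)$ of the next result are \cite[Propositions 5.10 and 5.7]{DP}. We obtain them, together with $(iii)$, directly from \eqref{poisson}.

\begin{proposition}\label{sampling}
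There are $N\in\N$ and $C>0$ with the following properties.
\begin{itemize}
\item[$(i)$] If $e\in E$ and $\varphi\in\S$, then $R_\varphi e\in E_d$ and $\|R_\varphi e\|_{E_d}\le Cp_N(\varphi)\|e\|_E$.
\item[$(ii)$] If $c\in E_d$ and $\psi\in\S$, then $S_\psi c\in E$ and $\|S_\psi c\|_E\le Cp_N(\psi)\|c\|_{E_d}$.
\item[$(iii)$] For each bounded $B\subset\S$ there is a bounded $B'\subset\S$ such that $R_\varphi f\in E_d$ and $\|R_\varphi f\|_{E_d}\le C\|f\|_{E,B'}$ for all $f\in\D'_E$ and $\varphi\in B$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $K=\tau+n+1$. For $\varphi,\psi\in\S$, the function $\eta_j=\jb{j}^K\varphi*M_{-j}\psi$ has Fourier transform $\jb{j}^K\widehat\varphi(\xi)\widehat\psi(\xi+j)$. As $\jb{j}\le2\jb{\xi}\jb{\xi+j}$, the Leibniz rule gives
\begin{equation}\label{eta}
\sup_jp_L(\eta_j)\le C_L\,p_{L+K}(\varphi)p_{L+K}(\psi),\qquad L\in\N.
\end{equation}
Let $f\in\D'_E$. By \eqref{poisson}, $S_\psi R_\varphi f=\sum_j\jb{j}^{-K}M_j(f*\eta_j)$. By \eqref{growth} and \eqref{eta}, this series converges absolutely in $E$ and
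\[
\|S_\psi R_\varphi f\|_E\le C\sup_j\|f*\eta_j\|_E.
\]
Taking $\psi=\chi$ yields $(iii)$, with $B'=\{\jb{j}^K\varphi*M_{-j}\chi\mid j\in\Z^n,\ \varphi\in B\}$, which is bounded by \eqref{eta}. For $f=e\in E$, Lemma \ref{conv} and \eqref{eta} show that, with $N=N_0+K$,
\[
\|S_\psi R_\varphi e\|_E\le Cp_N(\varphi)p_N(\psi)\|e\|_E.
\]
The choice $\psi=\chi$ gives $(i)$. In view of \eqref{retract}, the choice $\varphi=\theta$, $e=S_\chi c$ gives $(ii)$.
\end{proof}

Part $(ii)$ also shows that, up to equivalence of norms, $E_d$ does not depend on $\chi$.

\section{Statement of the main result and some consequences}\label{sect-stat}

In Subsection \ref{subsect-windows} we shall write down functions $\psi_m\in\S$, $m\in\Z^n$, that depend only on the dimension. They define the analysis and synthesis operators
\[
\Phi f=(R_{\psi_m^*}f)_m=\big((\ev{f}{\overline{T_k\psi_m}})_k\big)_m,\qquad\Psi c=\sum_mS_{\psi_m}c_m.
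\]
Here $f\in\S'$, while $c=(c_m)_m$ is a sequence of elements of $E_d$ and the series is understood in $\S'$.

\begin{theorem}\label{main}
For every TMIB or DTMIB $E$ on $\R^n$, the mappings
\[
\Phi:\D_E\to s(E_d)\qquad\text{and}\qquad\Phi:\D'_E\to s'(E_d)
\]
are topological isomorphisms with inverse $\Psi$. In particular,
\[
\D_E\cong E_d\widehat\otimes s\qquad\text{and}\qquad\D'_E\cong E_d\widehat\otimes s'.
\]
\end{theorem}

We postpone the proof to the end of Section \ref{sect-proof}. Since all these isomorphisms are restrictions of one mapping, they are compatible with each other, as in \cite{BDN} for the classical spaces.

\begin{corollary}
Let each of $E$ and $F$ be a TMIB or DTMIB, and suppose that $E\subseteq F$. Then $\Phi$ turns the inclusions $\D_E\subseteq\D'_E$, $\D_E\subseteq\D_F$, and $\D'_E\subseteq\D'_F$ into the inclusions $s(E_d)\subseteq s'(E_d)$, $s(E_d)\subseteq s(F_d)$, and $s'(E_d)\subseteq s'(F_d)$.
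\end{corollary}

\begin{example}
It is immediate from the definition that $(L^p)_d=\ell^p$ for $1\le p\le\infty$ and that $(C_0)_d=c_0$. Hence $\Phi$ realizes $\D_{L^p}\cong\ell^p\widehat\otimes s$, $\D'_{L^p}\cong\ell^p\widehat\otimes s'$, and $\D_{C_0}\cong c_0\widehat\otimes s$ in every dimension. It equally realizes the representations in \cite[Section 4]{DN} for non-solid spaces such as $L^p\widehat\otimes_\pi L^p$, $1<p\le2$.
\end{example}

\section{The basis characterization of $\D_E$ and $\D'_E$}\label{sect-proof}

\subsection{The windows and the inversion formulas on $\S'$}\label{subsect-windows}

\begin{lemma}\label{windows}
There are $g_m\in\D(\R^n)$, $m\in\Z^n$, such that:
\begin{itemize}
\item[$(i)$] For all $\xi\in\R^n$,
\[
\sum_jg_m(\xi+j)\overline{g_l(\xi+j)}=\delta_{m,l}\qquad\text{and}\qquad\sum_mg_m(\xi)\overline{g_m(\xi-j)}=\delta_{j,0}.
\]
\item[$(ii)$] $\big||\xi|-|m|\big|\le2\sqrt n$ on $\supp g_m$, and $\sup_m\|g_m^{(\alpha)}\|_{L^\infty}<\infty$ for each $\alpha\in\N^n$.
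\end{itemize}
\end{lemma}

\begin{proof}
It is enough to treat $n=1$, since the products $g_{m_1}(\xi_1)\cdots g_{m_n}(\xi_n)$ then work in dimension $n$. Let $(u_j)_{j\in\Z}$ be the standard basis of $\ell^2(\Z)$, and define self-adjoint involutions by $\rho_0u_j=u_{-j}$ and $\rho_1u_j=u_{1-j}$. Choose a smooth $\omega:[0,1]\to\R$ that equals $0$ near $0$ and $\pi/2$ near $1$. With $\omega=\omega(t)$, the operator
\[
W(t)=e^{i\omega\rho_1}e^{-i\omega\rho_0}=(\cos\omega+i\rho_1\sin\omega)(\cos\omega-i\rho_0\sin\omega)
\]
is unitary. Let $g_m(t+j)$, for $t\in[0,1]$ and $j\in\Z$, be the $m$th coordinate of $W(t)u_j$, that is,
\[
g_m(t+j)=\delta_{m,j}\cos^2\omega+\delta_{m,j+1}\sin^2\omega+i(\delta_{m,1-j}-\delta_{m,-j})\sin\omega\cos\omega.
\]
This equals $\delta_{m,j}$ near $t=0$ and $\delta_{m,j+1}$ near $t=1$. Hence $g_m$ is well defined and constant near each integer, and therefore smooth. Property $(ii)$ can be read off from the formula, which vanishes unless $\big||m|-|j|\big|\le1$. Finally, for $\xi\in t+\Z$ the matrix $(g_m(\xi+j))_{m,j}$ is $W(t)$ with shifted columns. Its rows and its columns are thus orthonormal, which is $(i)$.
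\end{proof}

We set $\psi_m=\F^{-1}g_m$. Let $J=1-(2\pi)^{-2}\Delta$, so that $J^r$, $r\in\Z$, is the Fourier multiplier with symbol $\jb{\xi}^{2r}$. By Lemma \ref{windows}$(ii)$, $\jb{\xi}$ and $\jb{m}$ are comparable on $\supp g_m$, uniformly in $m$. Applying the Leibniz rule to $\xi^\alpha g_m$, $\jb{\xi}^{-2r}g_m$, and $\widehat\varphi g_m$, we get
\begin{align}
p_L(\psi_m^{(\alpha)})&\le C\jb{m}^{L+|\alpha|},\label{est1}\\
p_L(J^{-r}\psi_m)&\le C\jb{m}^{L-2r},\label{est2}\\
p_L(\psi_m*\varphi)&\le C\jb{m}^{-r}p_{L+r}(\varphi),\qquad\varphi\in\S,\label{est3}
\end{align}
for all $L,r\in\N$ and $\alpha\in\N^n$, with $C$ independent of $m$ and $\varphi$. The same bounds hold for $\psi_m^*$.

\begin{proposition}\label{inversion}\mbox{}
\begin{itemize}
\item[$(i)$] $R_{\psi_l^*}S_{\psi_m}c=\delta_{m,l}\,c$ for all $c\in s'$.
\item[$(ii)$] $\sum_m\F(S_{\psi_m}R_{\psi_m^*}f)=\widehat f$ for all $f\in\S'$, the sum being locally finite.
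\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ This follows from \eqref{RS}, because the first identity in Lemma \ref{windows}$(i)$ gives
\[
(\psi_m*\psi_l^*)(k)=\int_{[0,1]^n}\sum_jg_m(\xi+j)\overline{g_l(\xi+j)}\,e^{2\pi ik\cdot\xi}d\xi=\delta_{m,l}\delta_{k,0}.
\]

$(ii)$ Taking Fourier transforms in \eqref{poisson}, we find
\[
\F(S_{\psi_m}R_{\psi_m^*}f)=\sum_jg_m\,(T_j\overline{g_m})\,T_j\widehat f.
\]
By Lemma \ref{windows}$(ii)$, only finitely many pairs $(m,j)$ contribute on any bounded open set. We may therefore sum over $m$ first, and the second identity in Lemma \ref{windows}$(i)$ leaves only $\widehat f$.
\end{proof}

In particular, $(T_k\psi_m)_{k,m}$ is an orthonormal basis of $L^2(\R^n)$.

\subsection{Continuity of the analysis and synthesis operators}
Below, $N$ is the integer from Proposition \ref{sampling}.

\begin{proposition}\label{contDE}
The mappings $\Phi:\D_E\to s(E_d)$ and $\Psi:s(E_d)\to\D_E$ are well defined and continuous.
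\end{proposition}

\begin{proof}
Let $f\in\D_E$ and $r\in\N$. Since $f*\psi_m^*=(J^rf)*(J^{-r}\psi_m^*)$, Proposition \ref{sampling}$(i)$ and \eqref{est2} give
\[
\|R_{\psi_m^*}f\|_{E_d}\le Cp_N(J^{-r}\psi_m^*)\|J^rf\|_E\le C\jb{m}^{N-2r}\|f\|_{E,2r}.
\]
As $r$ is arbitrary, this settles $\Phi$. Next, let $c\in s(E_d)$ and $\alpha\in\N^n$. By Proposition \ref{sampling}$(ii)$ and \eqref{est1},
\[
\sum_m\|(S_{\psi_m}c_m)^{(\alpha)}\|_E=\sum_m\|S_{\psi_m^{(\alpha)}}c_m\|_E\le C\sum_m\jb{m}^{N+|\alpha|}\|c_m\|_{E_d}.
\]
Thus the series $\Psi c$ and all its termwise derivatives converge in $E$, and $\|(\Psi c)^{(\alpha)}\|_E$ is bounded by a continuous seminorm of $c$.
\end{proof}

\begin{proposition}\label{contDprime}
The mappings $\Phi:\D'_E\to s'(E_d)$ and $\Psi:s'(E_d)\to\D'_E$ are well defined and continuous.
\end{proposition}

\begin{proof}
Let $b\in s$. The set $B=\{b_m\psi_m^*\mid m\in\Z^n\}$ is bounded in $\S$ by \eqref{est1}. Proposition \ref{sampling}$(iii)$ shows that every $R_{\psi_m^*}f$ lies in $E_d$ and that
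\[
\|\Phi f\|_b=\sup_{\varphi\in B}\|R_\varphi f\|_{E_d}\le C\|f\|_{E,B'},\qquad f\in\D'_E.
\]
This settles $\Phi$. Next, let $c\in s'(E_d)$. As $\|c_m\|_{E_d}$ grows polynomially, Proposition \ref{sampling}$(ii)$ and \eqref{est2} imply that $\sum_mS_{J^{-r}\psi_m}c_m$ converges absolutely in $E$ for large $r$. Applying $J^r$, we see that the series $\Psi c$ converges in $\S'$. Now let $B\subset\S$ be any bounded set. By \eqref{est3}, the sequence $b_m=\sup_{\varphi\in B}p_N(\psi_m*\varphi)$ belongs to $s$. For $\varphi\in B$ we have $(\Psi c)*\varphi=\sum_mS_{\psi_m*\varphi}c_m$ by \eqref{RS}, and Proposition \ref{sampling}$(ii)$ shows that this series converges absolutely in $E$, with
\[
\|\Psi c\|_{E,B}\le C\sum_mb_m\|c_m\|_{E_d}.
\]
Hence $\Psi c\in\D'_E$, and $\Psi$ is continuous.
\end{proof}

The main result now follows at once.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{contDE} and \ref{contDprime}, it remains to check that $\Phi$ and $\Psi$ are inverse to each other. The series $\Psi c$ converges in $\S'$ and each coordinate of $R_{\psi_l^*}$ is a continuous functional on $\S'$, so Proposition \ref{inversion}$(i)$ gives $\Phi\Psi c=c$. By Proposition \ref{inversion}$(ii)$, the tempered distributions $\F(\Psi\Phi f)$ and $\widehat f$ agree on the dense subspace $\D(\R^n)$ of $\S$, whence $\Psi\Phi f=f$. The last assertion of the theorem follows from \eqref{tensor}.
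\end{proof}

\begin{remark}
The proof uses only that $E$ is a Banach space continuously included in $\S'$, that the modulations $M_j$, $j\in\Z^n$, act on $E$ with polynomially bounded norms, and that the conclusion of Lemma \ref{conv} holds. Theorem \ref{main} is therefore valid for every such $E$.
\end{remark}

\end{document}
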